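\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Surjective arboreal representations]{Surjective arboreal representations of bicritical rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two unconditional surjectivity theorems for arboreal Galois representations of rational functions with two critical points. The first concerns maps whose critical orbits satisfy no relation. We show that quadratic rational functions with surjective representation over $\Q(i)$ are Zariski dense in moduli space, and we obtain the analogous result for bicritical maps whose degree is any power of $2$. The second is a Hilbert irreducibility theorem for the whole tower of preimage fields. Every post-critically infinite map of prime-power degree that is a unicritical polynomial, or is bicritical with a trailing critical point, has infinitely many basepoints of bounded degree whose Galois group is the full iterated wreath product.
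\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $\phi\in K(z)$ be a \textit{bicritical} rational function of degree $d\geq 2$, so that $\phi$ has exactly two critical points $\gamma_1,\gamma_2$. A point is \textit{wandering} if its forward orbit is infinite, and \textit{post-critical} if it equals $\phi^n(\gamma_j)$ for some $j$ and some $n\geq 1$. The map is \textit{post-critically finite} if neither critical point wanders. A \textit{critical orbit relation} is an equality $\phi^n(\gamma_j)=\phi^m(\gamma_k)$ with $(n,j)\neq(m,k)$. When there is one with $j\neq k$ and $n\neq m$, we say with Goksel and Jones \cite{GJ} that $\phi$ has a \textit{trailing critical point}.

Suppose that $\alpha\in\Kbar$ is not post-critical. Its iterated preimages form a complete $d$-ary rooted tree $T^d_\infty$, and we write $G_\infty(\alpha)$ for the Galois group over $K(\alpha)$ of the field they generate. If $K$ contains $\gamma_1$, $\gamma_2$ and the group $\mu_d$ of $d$th roots of unity, there is an injection
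\begin{equation}\label{eq:wreath}
G_\infty(\alpha)\hookrightarrow [C_d]^\infty
\end{equation}
into the infinite iterated wreath product of cyclic groups of order $d$ \cite[Corollary 3.5]{GJ}. We call the pair $(\phi,\alpha)$ \textit{surjective over $K(\alpha)$} if this map is an isomorphism. For $d=2$ this says that $G_\infty(\alpha)=\Aut(T^2_\infty)$.

Outside a short list of exceptional situations, the image in Eq.~\ref{eq:wreath} is expected to have finite index; see \cite[Conjecture 3.11]{survey} and \cite[Question 1.1]{BGJT}. The unconditional evidence consists of unicritical polynomials (e.g. \cite{BHL, HT, HJLMS, odoni, stoll, stoll2}), an example of Jones and Manes \cite[Theorem 1.2]{JM}, and two families of quadratic maps with $\phi(\gamma_1)=\gamma_2$, due to Juul et al. \cite{JKL} and to Goksel and Jones \cite[Theorem 1.2]{GJ}. The moduli space of bicritical maps of degree $d$ is a surface \cite{milnor}. All the examples we know of have a critical orbit relation, and in each degree they lie on finitely many curves in this surface. For cubic polynomials, two unrelated critical orbits have been treated under the $abc$ and Vojta conjectures \cite{BT, JKL}.

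Our first theorem gives a two-parameter family of surjective pairs with no critical orbit relation. A bar denotes complex conjugation.

\begin{theorem}\label{thm:A}
Let $d\geq 2$ be a power of $2$. Let $c\in\Z[i]$ have odd real part and odd imaginary part, and assume that $c^{d-1}+1$ is not divisible by any rational prime $q\equiv 3\pmod 4$. Then
$$
\phi_c(z)=\frac{z^d+c}{\bar c\,z^d+1}
$$
has no critical orbit relation, and $(\phi_c,0)$ is surjective over $\Q(i,\mu_d)$.
\end{theorem}

When $d=2$, the hypotheses hold for a set of Gaussian integers of density $\frac14\prod_{q\equiv 3\,(4)}(1-q^{-2})=0.214\ldots$.

\begin{corollary}\label{cor:dense}
Let $d\geq 2$ be a power of $2$, and let $K$ be any number field containing $i$ and $\mu_d$. Then $(\phi_c,0)$ is surjective over $K$ for a positive proportion of $c\in\Z[i]$. The conjugacy classes of these maps are Zariski dense in the moduli space of bicritical maps of degree $d$, which for $d=2$ is the moduli space of all quadratic rational functions.
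\end{corollary}

Our second theorem fixes the map and varies the basepoint. Hilbert's irreducibility theorem controls any finite number of levels of the tree, and one would like to control all of them at once. Benedetto, Ghioca, Juul and Tucker \cite{BGJT} achieve this for post-critically finite maps whose monodromy group is a $p$-group, by showing that the relevant Frattini subgroup is open. The Frattini subgroup of $[C_d]^\infty$ is not open, and there are Hilbertian fields over which no quadratic polynomial has a rational basepoint with image of finite index \cite{DK, gotshall}. Over number fields, Han and Tucker \cite{HT} prove finite index theorems at strictly pre-periodic basepoints, of which there are only finitely many of each degree. At the basepoint $0$, Stoll \cite{stoll2} treats $z^2+c$ for half of the $c\in\Q$ outside a certain interval. The following result places no arithmetic condition on the map.

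\begin{theorem}\label{thm:B}
Let $K$ be a number field, and let $\phi\in K(z)$ be bicritical of prime-power degree and not post-critically finite. Assume that $\phi$ is conjugate to a polynomial or has a trailing critical point. Then there are a finite extension $K'$ of $K(\gamma_1,\gamma_2,\mu_d)$ and an integer $\nu$ such that $(\phi,\alpha)$ is surjective over $K'(\alpha)$ for infinitely many wandering points $\alpha$ of degree $\nu$ over $K'$.
\end{theorem}

In particular, every post-critically infinite quadratic polynomial over a number field has infinitely many basepoints of bounded degree with $G_\infty(\alpha)=\Aut(T^2_\infty)$. The same holds for every post-critically infinite member of the family $(z^2+a)/z^2$ studied in \cite{GJ}. This supports the suggestion made there that maps with a trailing critical point should behave like unicritical polynomials. We do not prove that $\alpha$ can be taken in $K$, and the finite index conjecture for an arbitrary basepoint remains open.

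Both proofs reduce surjectivity to the independence of a sequence $(W_n)_{n\geq1}$ modulo $p$th powers, where $p$ is the prime dividing $d$ (Proposition \ref{prop:criterion}). We rule out a relation by finding a prime that detects its term of least index. This idea comes from Odoni \cite{odoni} and Stoll \cite{stoll}, who use primes congruent to $3$ modulo $4$ at which the critical orbit falls onto a fixed point. It is made explicit in \cite[Section 2]{stoll2}.

Such a prime gives no information about a second critical orbit. For Theorem \ref{thm:A} we use primes at which the two critical orbits collide with each other. Collisions in characteristic zero are known to shrink the Galois group \cite{BD, pink}. Here a collision modulo $q$ makes all the later $W_n$ squares modulo $q$, provided that the merged orbit never meets the basepoint. This last condition is the real difficulty. It holds in our family because the critical points are conjugate over $\Q$ and $q$ is inert in $\Q(i)$. The details are in Section \ref{sec:A}.

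For Theorem \ref{thm:B} there is no congruence condition to supply suitable primes. In Section \ref{sec:primes} we obtain them for an arbitrary map by combining Hilbert reciprocity with rigid divisibility. Each cycle that we use provides primes only along an arithmetic progression of levels, and these progressions do not cover the integers. However, their densities have a divergent sum. In Section \ref{sec:B} we show that this is enough, by choosing the minimal polynomial of $\alpha$ so that its values at pre-periodic points form the parity checks of a suitable convolutional code.

\section{Background on Kummer theory and reduction}\label{sec:background}

Throughout, $d$ is a power of a prime $p$ and $K$ is a number field containing $\mu_d$. We assume that the critical points of $\phi\in K(z)$ are $0$ and $\infty$, so that
$$
\phi(z)=\frac{Az^d+B}{Cz^d+D},\qquad AD-BC\neq0
$$
(see \cite[Section 3]{GJ}). Let $F(X,Y)=(AX^d+BY^d,\,CX^d+DY^d)$, and put
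$$
P_n=(X_n,Y_n)=F^n(0,1),\qquad P_n'=(X_n',Y_n')=F^n(1,0).
$$
The two critical orbits are $x_n=X_n/Y_n$ and $x_n'=X_n'/Y_n'$. The equation $\phi(z)=y$ is equivalent to $z^d=\kappa(y)$, where
$$
\kappa(y)=\frac{Dy-B}{A-Cy}.
$$
The zero of $\kappa$ is $x_1$ and its pole is $x_1'$.

\subsection{A criterion for surjectivity}

The next result is due to Stoll \cite{stoll} for quadratic polynomials; see \cite{JM} and \cite{BHL} for related criteria. We include a proof in the generality we need.

\begin{proposition}\label{prop:criterion}
Assume that $\alpha\in K$ is not post-critical, and put
$$
W_n=(-1)^{d^{n-1}}\,\frac{X_n-\alpha Y_n}{X_n'-\alpha Y_n'}\qquad(n\geq1).
$$
If the $W_n$ are linearly independent in $K^\times/K^{\times p}$, then $(\phi,\alpha)$ is surjective over $K$.
\end{proposition}

\begin{proof}
Let $K_n=K(\phi^{-n}(\alpha))$ and $G_n=\Gal(K_n/K)$. Each fiber of $\phi$ in the tree is a free $\mu_d$-orbit, and the Galois action commutes with $\mu_d$. Hence $G_n\subseteq[C_d]^n$. We prove equality by induction, so assume that $G_{n-1}=[C_d]^{n-1}$.

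Let $V=\phi^{-(n-1)}(\alpha)$. Composing $X-\alpha Y$ with $F^{n-1}$ gives a constant multiple of $\prod_{v\in V}(X-vY)$. Evaluating at $P_1=(B,D)$ and at $P_1'=(A,C)$ yields
$$
W_n=\prod_{v\in V}\kappa(v).
$$
The same formula at lower levels shows that $W_1,\dots,W_{n-1}$ are $p$th powers in $K_{n-1}$. The abelianization of $G_{n-1}$ is $(C_d)^{n-1}$, so by Kummer theory these elements generate the kernel of $K^\times/K^{\times p}\to K_{n-1}^\times/K_{n-1}^{\times p}$. Therefore $W_n\notin K_{n-1}^{\times p}$.

The vectors $(r_v)\in\F_p^V$ with $\prod\kappa(v)^{r_v}\in K_{n-1}^{\times p}$ form a $G_{n-1}$-submodule. If it were non-zero, it would contain a non-zero vector fixed by the $p$-group $G_{n-1}$. That vector would be constant by transitivity, giving $W_n\in K_{n-1}^{\times p}$. So the $\kappa(v)$ are independent modulo $p$th powers in $K_{n-1}$. Since $\mu_d\subset K$, they generate a free $\Z/d\Z$-module of rank $\#V$ modulo $d$th powers. Hence $[K_n:K_{n-1}]=d^{\#V}$, and $G_n=[C_d]^n$.
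\end{proof}

\subsection{Orbits modulo primes}

Fix a finite set $S$ of places of $K$, containing the archimedean places and those above $p$, such that $A,B,C,D$ are $S$-integers and $AD-BC$ is an $S$-unit. At a prime $\fq\notin S$ the map $\phi$ has good reduction, and the vectors $P_n$ and $P_n'$ have non-zero reduction. For $y\in K^\times$, write $[y]$ for the class of $y$ in $K_\fq^\times$ modulo the units congruent to $1$. Thus $[y]$ records the valuation and the leading coefficient of $y$.

\begin{lemma}\label{lem:reduction}
Let $\fq\notin S$.
\begin{enumerate}
\item If two distinct points modulo $\fq$ have the same image under $\phi$, then they are $y$ and $\zeta y$ with $y\neq0,\infty$ and $\zeta\in\mu_d\setminus\{1\}$. At most one of them is periodic.
\item If $0$ is wandering but is periodic of period $r$ modulo $\fq$, then $[x_{jr}]=[x_r]$ for all $j\geq1$. The same holds for $\infty$ and the sequence $(x_n')$.
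\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\phi$ is a M\"obius transformation of $z^d$, and any map is injective on its periodic points. For (2), on the residue disc of $0$ we have $\phi^r(z)=x_r+z^dh(z)$, where $h$ is a power series with integral coefficients. Thus $[z]=[x_r]$ implies $[\phi^r(z)]=[x_r]$. Conjugating by $1/z$ gives the statement for $\infty$.
\end{proof}

Part (2) is a form of the rigid divisibility in \cite[Theorem 1.3]{GJ}. The following lemma is also well known (cf. \cite{BGHKST}).

\begin{lemma}\label{lem:nonperiodic}
A wandering point $y\in\PP^1(K)$ is non-periodic modulo infinitely many primes.
\end{lemma}

\begin{proof}
We may enlarge $K$ so that it contains a point $\beta$ of period at least $3$. Silverman \cite{silverman} proved that if the second iterate of a rational function of degree at least $2$ is not a polynomial, then an orbit contains only finitely many points that are integral outside a given finite set of places. Moving $\beta$ to $\infty$, we find infinitely many primes modulo which the orbit of $y$ meets $\beta$. If $y$ is periodic modulo such a prime of good reduction, then it is congruent to a point in the cycle of $\beta$. This occurs for only finitely many primes.
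\end{proof}

\section{Maps without critical orbit relations}\label{sec:A}

In this section $d$ and $c$ satisfy the hypotheses of Theorem \ref{thm:A}, and we take $(A,B,C,D)=(1,c,\bar c,1)$ and $\alpha=0$. Thus $P_1=(c,1)$ and
\begin{equation}\label{eq:rec}
X_{n+1}=X_n^d+cY_n^d,\qquad Y_{n+1}=\bar cX_n^d+Y_n^d.
\end{equation}
Induction gives $P_n'=(\overline{Y_n},\overline{X_n})$. It also shows that, for $n\geq1$, the prime $1+i$ divides $X_n$ exactly once and does not divide $Y_n$. In particular $0$ is not post-critical. We have $W_n=\pm X_n/\overline{Y_n}$, and we put
$$
u_n=N_{\Q(i)/\Q}(W_n)=|X_n|^2/|Y_n|^2=|x_n|^2 .
$$

\begin{lemma}\label{lem:primitive}
No prime $q\equiv3\pmod4$ divides both $X_n$ and $Y_n$.
\end{lemma}

\begin{proof}
We work in the field $\Z[i]/q$. If $|c|^2\not\equiv1$, then Eq.~\ref{eq:rec} applies an invertible linear map to $(X_n^d,Y_n^d)$, and the claim follows by induction. If $|c|^2\equiv1$, then $X_n\equiv cY_n$ for all $n\geq1$. Hence $Y_{n+1}\equiv(c^{d-1}+1)Y_n^d$, which is non-zero by induction and the hypothesis on $c$.
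\end{proof}

\begin{lemma}\label{lem:collision}
For each $N\geq1$ there is a prime $q\equiv3\pmod4$ such that
$$
u_N\equiv-1\pmod q\qquad\text{and}\qquad u_n\equiv1\pmod q\quad\text{for all }n>N.
$$
Consequently the $u_n$ are linearly independent in $\Q^\times/\Q^{\times2}$.
\end{lemma}

\begin{proof}
We have $|X_N|^2\equiv2$ and $|Y_N|^2\equiv1\pmod4$. So the positive integer $|X_N|^2+|Y_N|^2$ has a prime factor $q\equiv3\pmod4$. Such a prime divides a Gaussian integer whenever it divides its norm. By Lemma \ref{lem:primitive}, there is therefore no $n$ for which $q$ divides both $|X_n|^2$ and $|Y_n|^2$. This gives $u_N\equiv-1$.

Expanding Eq.~\ref{eq:rec}, the cross terms cancel and we obtain
$$
|Y_{n+1}|^2-|X_{n+1}|^2=(1-|c|^2)\left(|Y_n|^{2d}-|X_n|^{2d}\right).
$$
Since $d$ is even, the right side is divisible by $q$ when $n=N$, and then by induction for all $n\geq N$. Thus $|X_n|^2\equiv|Y_n|^2\not\equiv0$ for $n>N$, so that $u_n\equiv1$.

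Finally, a product of distinct $u_n$ whose least index is $N$ is congruent to $-1$ modulo $q$, and so is not a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $K=\Q(i,\mu_d)$. The extension $K/\Q(i)$ is cyclic, and its quadratic subextension, if there is one, is generated by $\sqrt i$. So an element of $\Q(i)^\times$ that becomes a square in $K$ is a square times a power of $i$, and its norm is a rational square. By Lemma \ref{lem:collision} the $W_n$ are independent in $K^\times/K^{\times2}$, and Proposition \ref{prop:criterion} gives surjectivity.

The $u_n$ are distinct, so $0$ is wandering. So is $\infty$, because $x_n'=1/\overline{x_n}$. For $n,m\geq1$, the valuations of $x_n$ and $x_m'$ at $1+i$ are $1$ and $-1$. Hence the two orbits are disjoint, and there is no critical orbit relation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Choose representatives $k$ for the finite kernel of $\Q(i)^\times/\Q(i)^{\times2}\to K^\times/K^{\times2}$. For each $k$ such that $|k|^2$ is not a rational square, choose an odd prime modulo which $|k|^2$ is a unit and a non-residue. Let $m$ be the product of these primes.

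Suppose that $c$ satisfies the hypotheses of Theorem \ref{thm:A} and that $c\equiv1\pmod m$. By Eq.~\ref{eq:rec}, $X_n$ and $Y_n$ are congruent modulo $m$ to the same power of $2$, so $u_n\equiv1\pmod m$ for all $n\geq1$. If a product of distinct $W_n$ is a square in $K$, then the corresponding product of the $u_n$ lies in $|k|^2\,\Q^{\times2}$ for some $k$. The choice of $m$ forces $|k|^2$ to be a square, and so the product is empty by Lemma \ref{lem:collision}. Thus $(\phi_c,0)$ is surjective over $K$.

Write $c=s+ti$. The real and imaginary parts of $c^{d-1}+1$ are relatively prime polynomials in $s$ and $t$. By Ekedahl's sieve \cite{ekedahl}, the set of $(s,t)$ at which two such polynomials share a prime factor larger than $T$ has upper density tending to $0$ as $T\to\infty$. The density of our set of $c$ is therefore the product of the local densities. Each of these is positive, and for $q\nmid2m$ it is at least $1-(d-1)/q^2$. So the product is positive.

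A subset of $\Z^2$ of positive density is Zariski dense, and hence so is the resulting set of points $(c,\bar c)$ in $\mathbb{A}^2$. The last assertion follows because every bicritical map in which neither critical point maps to the other is conjugate to some $(z^d+a)/(bz^d+1)$.
\end{proof}

\begin{remark}
The map $\phi_c$ commutes with $z\mapsto1/\bar z$, so it is defined over $\Q$ in the coordinate $w$ given by $z=(w-i)/(w+i)$. For $d=2$ and $c=s+ti$ it becomes
$$
\frac{2tw-(s+1)(w^2-1)}{t(w^2-1)+2(s-1)w},
$$
with critical points $\pm i$ and basepoint $i$. The simplest case of Theorem \ref{thm:A} is $c=1+i$, which gives $-2+2w/(w^2-1)$.
\end{remark}

\section{Primes at which a critical orbit enters a cycle}\label{sec:primes}

We now turn to Theorem \ref{thm:B}. After extending $K$ and conjugating, we are in the setting of Section \ref{sec:background}, the point $0$ is wandering, and one of the following holds:
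\begin{itemize}
\item[(U)] $A=D=1$ and $C=0$, so that $Y_n=1$ and $x_n'=\infty$ for all $n$;
\item[(T)] there is an integer $\delta\neq0$ with $x_n=x'_{n-\delta}$ for all large $n$.
\end{itemize}
Case (T) is symmetric in the two critical points. Fix $n_\phi$ such that for $n\geq n_\phi$ we have $x_n\neq0,\infty$ and, in case (T), $n-\delta\geq1$ and $x_n=x'_{n-\delta}$.

If $n\geq n_\phi$ and $\fq\notin S$, then
\begin{equation}\label{eq:classes}
[x_{n+r}]=[x_n]\quad\text{whenever $x_n$ has period $r$ modulo $\fq$.}
\end{equation}
This is clear when $x_n$ is a unit, and it follows from Lemma \ref{lem:reduction}(2) when $x_n\equiv0$ or $\infty$. The sequence $P_n$ is eventually periodic modulo $\fq$, and one coordinate of $P_n$ is a unit. Hence the sequences $[X_n]$ and $[Y_n]$ are eventually periodic.

The goal of this section is the following result.

\begin{proposition}\label{prop:primes}
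There are a finite extension $K'/K$, an element $\tau\in K'^\times$, a finite set $\cA$ of positive integers with $\sum_{a\in\cA}1/a>1$, and finite $\Gal(\Kbar/K')$-stable sets $B_a\subset\Kbar$ for $a\in\cA$, with the following properties.
\begin{enumerate}
\item Each point of $B_a$ is non-periodic and has periodic image. The forward orbits of the different sets $B_a$ are disjoint.
\item Let $\Sigma$ be a finite set of primes of $K'$, and let $a\in\cA$. For every sufficiently large multiple $N$ of $a$, there is a prime $\fQ\notin\Sigma$ of $K'$ such that $\tau$ is a unit and not a $p$th power modulo $\fQ$, and $x_N$ is congruent to a point of $B_a$ at some place above $\fQ$.
\end{enumerate}
\end{proposition}

In case (T) the points of $B_a$ differ from $0$ and $\infty$, so conjugating by $1/z$ only changes which critical orbit is called $(x_n)$. We allow ourselves to make this change once, in Lemma \ref{lem:character}; the proposition refers to the resulting choice.

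\begin{lemma}\label{lem:faltings}
Let $\zeta\in\mu_d\setminus\{1\}$. For all large $n$, there is a prime outside $S$ at which the valuation of $\kappa(\zeta x_n)$ is not divisible by $p$.
\end{lemma}

\begin{proof}
We claim that one of $\zeta^{-1}x_1$ and $\zeta^{-1}x_1'$ is a wandering point $y$ that is not a critical value. In case (U) take $y=\zeta^{-1}x_1$. In case (T) both points wander. If both were critical values, then $\{x_1,x_1'\}$ would be stable under $\zeta$, so that $\{x_1,x_1'\}=\{0,\infty\}$ or $x_2=x_2'$. Either possibility makes $\phi$ post-critically finite.

There is at most one $j\geq1$ with $y=x_j$ and at most one $j'\geq1$ with $y=x'_{j'}$. Each is at least $2$, and they are distinct if both exist. So the multiple points of $\phi^{-h}(y)$ have total multiplicity at most $d^{h-1}+d^{h-2}\leq\frac34d^h$. Fix $h$ with $d^h\geq24$. Then $\kappa(\zeta\phi^h(z))$ has at least six simple zeros or poles, and for each $u\in K^\times$ the curve
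$$
uw^p=\kappa(\zeta\phi^h(z))
$$
is geometrically irreducible of genus at least $2$. It has finitely many $K$-points by Faltings' theorem \cite{faltings}. The elements of $K^\times$ whose valuations outside $S$ are all divisible by $p$ form finitely many cosets $uK^{\times p}$. The lemma follows on taking $z=x_{n-h}$.
\end{proof}

We recall some facts about Hilbert symbols \cite[V.3 and VI.8]{neukirch}. Let $\ell$ be a power of $p$ with $\mu_\ell\subset K$. The symbols $(t,y)_v\in\mu_\ell$ are bimultiplicative, and their product over all places $v$ is $1$. At a prime $\fq\nmid p$, the symbol $(t,y)_\fq$ depends only on $[t]$ and $[y]$. If one argument is a unit $u$ and the other has valuation $j$, then the symbol is congruent to $u^{\pm j(N\fq-1)/\ell}$.

The next lemma constructs a character whose values on the sequence $(X_n)$ are eventually periodic, but not periodic from the start.

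\begin{lemma}\label{lem:character}
After replacing $K$ by a finite extension, and in case (T) possibly interchanging the critical points, there exist a power $\ell\geq d$ of $p$ with $\mu_\ell\subset K$, distinct primes $\fq_1,\fq_2\notin S$, an element $t\in K^\times$, and positive integers $g$ and $M$, such that:
\begin{enumerate}
\item $t$ generates $\fq_1\fq_2^{-1}$ and is an $\ell$th power in $K_v$ for every $v\in S$;
\item at both $\fq_1$ and $\fq_2$, the sequences $[X_n]$ and $[Y_n]$ are eventually periodic with period dividing $M$;
\item the character $\psi(y)=(t,y)_{\fq_1}(t,y)_{\fq_2}$ satisfies $\psi(X_{g+jM})\neq\psi(X_g)$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_0\geq n_\phi$ so that Lemma \ref{lem:faltings} holds for every $\zeta$ and all $n\geq g_0$. By Lemma \ref{lem:nonperiodic} there is a prime $\fq_1\notin S$ modulo which $x_{g_0}$ is not periodic. Let $g_1\geq g_0$ be the last index such that $x_{g_1}$ is not periodic modulo $\fq_1$. By Lemma \ref{lem:reduction}(1), $\zeta_1x_{g_1}$ is periodic modulo $\fq_1$ for a unique $\zeta_1\in\mu_d\setminus\{1\}$.

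Let $\ell$ be the largest power of $p$ dividing $N\fq_1-1$. Replace $K$ by $K(\mu_\ell)$, replace $S$ by the places above it, and replace $\fq_1$ by a prime above it. This extension is unramified outside $S$ and split at $\fq_1$. So it preserves both $N\fq_1$ and the conclusion of Lemma \ref{lem:faltings}.

Choose a modulus $\mathfrak m$ supported on $S$ such that elements congruent to $1$ modulo $\mathfrak m$ are local $\ell$th powers at all places of $S$. The extension $K(\kappa(\zeta_1x_{g_1})^{1/p})/K$ has degree $p$ and ramifies outside $S$, so it is linearly disjoint from the ray class field modulo $\mathfrak m$. By the Chebotarev density theorem there is a prime $\fq_2\notin S\cup\{\fq_1\}$, in the ray class of $\fq_1$, modulo which $\kappa(\zeta_1x_{g_1})$ is a unit and not a $p$th power. Then $\zeta_1x_{g_1}$ has no preimage over the residue field of $\fq_2$, and so it is not periodic modulo $\fq_2$.

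The choice of ray class gives $t$ as in (1). By the product formula, $\psi$ is trivial on $S$-units. Choose $M$ satisfying (2) and divisible by the eventual periods of $(x_n)$ modulo $\fq_1$ and $\fq_2$.

Let $g\geq g_1$ be the last index such that $x_g$ is non-periodic modulo at least one of $\fq_1,\fq_2$. For $k=1,2$, put $\omega_k=1$ if $x_g$ is periodic modulo $\fq_k$. Otherwise let $\omega_k\in\mu_d\setminus\{1\}$ be such that $\omega_kx_g$ is periodic modulo $\fq_k$. By Eq.~\ref{eq:classes} and Lemma \ref{lem:reduction}(1), we have $[x_{g+jM}/x_g]=[\omega_k]$ at $\fq_k$ for all $j\geq1$.

We have $\omega_1\neq\omega_2$. Indeed, they are not both $1$; and if $\omega_1\neq1$, then $g=g_1$ and $\omega_1=\zeta_1$, while $\omega_2\neq\zeta_1$ by the choice of $\fq_2$. Since $\psi(\omega_2)=1$ and $p\nmid(N\fq_1-1)/\ell$, it follows that
$$
\psi(x_{g+jM}/x_g)=(t,\omega_1)_{\fq_1}(t,\omega_2)_{\fq_2}=(t,\omega_1/\omega_2)_{\fq_1}\neq1 .
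$$
So either (3) holds, or $\psi(Y_{g+jM})\neq\psi(Y_g)$ for all large $j$.

The second alternative can occur only in case (T). There $P'_{n-\delta}$ is an $S$-unit multiple of $P_n$ for $n\geq n_\phi$, since these vectors are proportional and have non-zero reduction outside $S$. Hence $\psi(Y'_{g-\delta+jM})\neq\psi(Y'_{g-\delta})$ for large $j$. Conjugation by $1/z$ replaces $(X_n,Y_n)$ with $(Y_n',X_n')$. We then obtain (2) and (3) on replacing $g$ with $g-\delta$ and $M$ with a suitable multiple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
Take the data of Lemma \ref{lem:character}, and fix $\zeta\in\mu_d\setminus\{1\}$. For $s\geq1$ write $F^s=(F_s,G_s)$, and put
$$
R_s(X,Y)=YF_s(X,Y)-\zeta XG_s(X,Y).
$$
Since $F(\zeta X,Y)=F(X,Y)$, the zeros of $R_s$ are the points $\zeta^{-1}w$, where $w$ runs over the fixed points of $\phi^s$ with multiplicity. These points are pre-periodic, so $R_s(P_N)\neq0$. For $N\geq n_\phi$ we have
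\begin{equation}\label{eq:Rs}
R_s(P_N)=X_{N+s}Y_N-\zeta X_NY_{N+s}=X_NY_{N+s}\left(\frac{x_{N+s}}{x_N}-\zeta\right).
\end{equation}

Let $m\equiv1\pmod M$ be a prime, large enough that $m>g$, that $m>|\delta|$ in case (T), that $\psi(X_{mg})\neq\psi(X_g)$, and that no fixed point of $\phi^g$ has a primitive $m$th root of unity as its multiplier. By the last condition, each fixed point of $\phi^g$ has the same multiplicity as a fixed point of $\phi^{mg}$. Hence $E=R_{mg}/R_g$ is a homogeneous polynomial over $K$, with zero set
$$
B_{mg}=\{\zeta^{-1}w:\ \phi^{mg}(w)=w,\ \phi^g(w)\neq w\}.
$$
None of these $w$ is $0$ or $\infty$, so the points of $B_{mg}$ are non-periodic with periodic image. The periods involved are multiples of $m$ dividing $mg$, so different primes $m$ give disjoint forward orbits. By Dirichlet's theorem, the sum of $1/m$ over the admissible primes diverges. We let $\cA$ consist of enough of the numbers $mg$ that $\sum_{a\in\cA}1/a>1$. This gives (1).

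To prove (2), let $N$ be a large multiple of $mg$, and consider
$$
y=E(P_N)\,\frac{X_g}{X_{mg}}=\frac{R_{mg}(P_N)}{X_{mg}}\cdot\frac{X_g}{R_g(P_N)}.
$$
First work at $\fq_1$ or $\fq_2$, where $x_N$ is periodic because $N$ is large. We have $x_{N+g}/x_N\not\equiv\zeta$. Otherwise $x_N$ and $x_{N+g}$ would reduce to periodic points with the same image, hence to the same point, and Eq.~\ref{eq:classes} would give $x_{N+g}/x_N\equiv1$. For $\xi\not\equiv\zeta$, the class $[\xi-\zeta]$ is determined by $[\xi]$. Since $mg\equiv g\pmod M$, Eq.~\ref{eq:Rs} now gives $[R_{mg}(P_N)]=[R_g(P_N)]$. Therefore
$$
\psi(y)=\psi(X_g/X_{mg})\neq1 .
$$
By the product formula there is a prime $\fq\notin S\cup\{\fq_1,\fq_2\}$ with $(t,y)_\fq\neq1$. Thus $v_\fq(y)\neq0$, and $t$ is not an $\ell$th power modulo $\fq$. We show that $x_N$ is a unit at $\fq$ by excluding two cases.

\textbf{Case 1.} Suppose that $x_N\equiv0$, so that $0$ has some period $r\mid N$ modulo $\fq$. If $r\nmid s$, then $R_s(P_N)$ and $X_s$ are both units. If $r\mid s$, then both have valuation $v_\fq(x_r)$, by Eq.~\ref{eq:Rs} and Lemma \ref{lem:reduction}(2). Taking $s=g$ and $s=mg$ gives $v_\fq(y)=0$, a contradiction.

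Hence $x_N\not\equiv0$. Since $mg\mid N$, it follows that $X_g$ and $X_{mg}$ are units. So $R_g(P_N)$ and $R_{mg}(P_N)$ have different valuations.

\textbf{Case 2.} Suppose that $x_N\equiv\infty$. Then we are in case (T), and $\infty$ has some period $r\mid N-\delta$ modulo $\fq$. By Eqs.~\ref{eq:classes} and \ref{eq:Rs}, the valuation of $R_s(P_N)$ is $v_\fq(Y_N)$ if $r\mid s$, and is $0$ otherwise. So $r$ divides $mg$ but not $g$, which gives $m\mid r$. But $r$ divides both $N$ and $N-\delta$, and this contradicts $m>|\delta|>0$.

Thus $x_N$ is a unit, and $x_{N+s}\equiv\zeta x_N$ for $s=g$ or $s=mg$. It follows that $x_{N+1}$ is periodic modulo $\fq$ and, by Lemma \ref{lem:reduction}(1), that $x_N$ is not. So $\fq$ determines $N$, and therefore $\fq$ avoids any given finite set once $N$ is large. In particular we may assume that $E$ has integral coefficients and non-zero reduction at $\fq$. Then $v_\fq(E(P_N))>0$, and $x_N$ is congruent to a point of $B_{mg}$ at every place above $\fq$.

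Finally, the extension $K(t^{1/\ell})/K$ is cyclic of degree $\ell$, because $v_{\fq_1}(t)=1$. Put $\tau=(t^{1/\ell})^p$ and $K'=K(\tau)$. The prime $\fq$ is unramified in $K(t^{1/\ell})$. Its decomposition group is non-trivial, and so contains the unique subgroup of order $p$. Hence every prime $\fQ$ of $K'$ above $\fq$ is inert in $K'(\tau^{1/p})$, which means that $\tau$ is not a $p$th power modulo $\fQ$.
\end{proof}

\section{Basepoints of bounded degree}\label{sec:B}

We keep the notation of Proposition \ref{prop:primes}. Each pair $(a,N)$ with $a\mid N$ will impose one linear condition on the exponents in a multiplicative relation, and we will be free to choose the coefficients of that condition. On average there is more than one condition per level. The following counting argument, of the kind used for the Gilbert--Varshamov bound in coding theory, shows that this suffices.

\begin{lemma}\label{lem:code}
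There are an integer $L$ and elements $w_a(j)\in\F_p$, for $a\in\cA$ and $0\leq j\leq L$, with the following property. Let $(e_n)_{n\in\Z}$ be a sequence in $\F_p$ with $e_k\neq0$ and $e_n=0$ for $n<k$. Then there are $a\in\cA$ and a multiple $N$ of $a$ with $k\leq N\leq k+L$ such that
\begin{equation}\label{eq:check}
\sum_{j=0}^Lw_a(j)\,e_{N-j}\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\sum_{a\in\cA}1/a>1$, and let $\Lambda$ be the least common multiple of the elements of $\cA$. Only $k$ modulo $\Lambda$ and the vector $(e_k,\dots,e_{k+L})$ matter, so there are at most $\Lambda p^{L+1}$ cases.

Fix one case, and regard the sums in Eq.~\ref{eq:check} as linear forms in the $w_a(j)$. The form attached to $(a,N)$ involves only $w_a(0),\dots,w_a(N-k)$, and the last of these has coefficient $e_k\neq0$. So the forms are linearly independent. There are at least $\sigma L-\#\cA$ of them. If the $w_a(j)$ are chosen uniformly at random, the probability that all the forms vanish in at least one case is therefore at most
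$$
\Lambda\,p^{L+1}\,p^{\#\cA-\sigma L}.
$$
This is less than $1$ when $L$ is large.
\end{proof}

Fix such $L$ and $w_a(j)$, and lift the $w_a(j)$ to integers. Consider the sets
$$
\phi^{-j}(B_a)\quad(a\in\cA,\ 0\leq j\leq L)\qquad\text{and}\qquad Z_*=\bigcup_{a\in\cA}\ \bigcup_{h\geq1}\phi^h(B_a).
$$
They are finite and stable under $\Gal(\Kbar/K')$, and they are pairwise disjoint by Proposition \ref{prop:primes}(1). Their union $Z$ does not contain $\infty$, which is totally invariant in case (U) and wandering in case (T). Let $R(z)=\prod_{b\in Z}(z-b)$. Interpolation gives $Q_0\in K'[z]$ with $\deg Q_0<\deg R$ and
\begin{equation}\label{eq:values}
Q_0=\tau^{w_a(j)}\ \text{ on }\phi^{-j}(B_a),\qquad Q_0=1\ \text{ on }Z_*.
\end{equation}
We call $Q$ \textit{admissible} if $Q=Q_0+RH$ for some monic $H\in\mathcal O_{K'}[z]$.

Let $\Sigma$ be a finite set of primes of $K'$, containing those above $S$, outside which $\tau$ is a unit and the points of $Z$ and the coefficients of $Q_0$ are integral. Choose $n_0\geq n_\phi$ so that Proposition \ref{prop:primes}(2) holds for this $\Sigma$ whenever $N\geq n_0$. Note that $n_0$ does not depend on $H$.

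\begin{lemma}\label{lem:tail}
If $Q$ is admissible and has no root in $K'$, then the values $Q(x_n)$ with $n\geq n_0$ are linearly independent in $K'^\times/K'^{\times p}$.
\end{lemma}

\begin{proof}
Consider a finite product $\prod_{n\geq k}Q(x_n)^{e_n}$ with $k\geq n_0$ and $p\nmid e_k$. Choose $a$ and $N$ by Lemma \ref{lem:code}, and then $\fQ\notin\Sigma$ by Proposition \ref{prop:primes}(2). At a place above $\fQ$, the point $x_N$ is congruent to a point of $B_a$. By good reduction, $x_{N-j}$ is congruent to a point of $\phi^{-j}(B_a)$ for $0\leq j\leq N-k$, and $x_n$ is congruent to a point of $Z_*$ for $n>N$. Since $N-k\leq L$, Eq.~\ref{eq:values} gives
$$
\prod_{n\geq k}Q(x_n)^{e_n}\equiv\tau^{\sum_jw_a(j)e_{N-j}}\pmod{\fQ}.
$$
The exponent is prime to $p$, so the product is not a $p$th power.
\end{proof}

It remains to deal with finitely many post-critical points, which we do by imposing congruences on $H$. Let $\Pi$ be the set of post-critical points other than $\infty$.

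\begin{lemma}\label{lem:Q}
For every sufficiently large multiple $\nu$ of $p$, there are infinitely many monic irreducible $Q\in K'[z]$ of degree $\nu$ such that the values $Q(y)$, $y\in\Pi$, are linearly independent in $K'^\times/K'^{\times p}$.
\end{lemma}

\begin{proof}
The set $\Pi_0=\Pi\setminus\{x_n:n\geq n_0\}$ is finite. Choose $n_1\geq n_0$ so that $x_{n_1}$ lies in the forward orbit of every $y\in\Pi_0$. By Lemma \ref{lem:nonperiodic} we can choose distinct primes $\fp_y\notin\Sigma$, for $y\in\Pi_0$, modulo which $x_{n_1}$ is not periodic. Avoiding finitely many primes, we may assume that at $\fp_y$ the point $y$ is integral, $R(y)$ is a unit, and $y$ is not congruent to any other point of $\Pi_0\cup\{x_{n_0},\dots,x_{n_1}\}$. Nor is $y$ congruent to $x_n$ with $n>n_1$, since this would make $x_{n_1}$ periodic.

We require that $v_{\fp_y}(Q(y))=1$, and that $Q$ have no zero other than $y$ in the residue field of $\fp_y$. At the zeros of $R$ in that field, $Q$ is non-zero by Eq.~\ref{eq:values}. At the remaining points we can prescribe the values of $H$ by interpolation, once $\nu$ is large. So these requirements follow from a congruence on $H$ modulo $\fp_y^2$.

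Take one more prime $\fp_0\notin\Sigma$. By Eq.~\ref{eq:values}, $Q_0$ and $R$ are relatively prime modulo $\fp_0$. Over a finite field, each invertible residue class modulo a polynomial contains monic irreducible polynomials of every large degree \cite[Theorem 4.8]{rosen}. So a congruence on $H$ modulo $\fp_0$ makes $Q$ irreducible. By the Chinese remainder theorem, infinitely many admissible $Q$ of degree $\nu$ satisfy all these conditions.

For such $Q$ and for $y'\in\Pi\setminus\{y\}$, the valuation of $Q(y')$ at $\fp_y$ is $0$ if $y'$ is integral, and is $\nu\,v_{\fp_y}(y')$ otherwise. In both cases it is divisible by $p$. Hence no $Q(y)$ with $y\in\Pi_0$ occurs in a relation modulo $p$th powers, and Lemma \ref{lem:tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\nu$ as in Lemma \ref{lem:Q}, and let $\alpha$ be a root of one of the polynomials $Q$ given there. Then $\alpha\notin K'$, so $\alpha$ is not post-critical. For $X,Y\in K'$, the norm of $X-\alpha Y$ from $K'(\alpha)$ to $K'$ is $Y^\nu Q(X/Y)$, or $X^\nu$ if $Y=0$. Set $Q(\infty)=1$. Since $p\mid\nu$, we obtain
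$$
N_{K'(\alpha)/K'}(W_n)\equiv Q(x_n)/Q(x_n')\pmod{K'^{\times p}}.
$$

Suppose that a finite product $\prod W_n^{e_n}$ is a $p$th power in $K'(\alpha)$. Taking norms and applying Lemma \ref{lem:Q}, we see that the divisor
$$
\sum_ne_n\big((x_n)-(x_n')\big)
$$
is divisible by $p$ away from $\infty$. It has degree zero, so it is divisible by $p$ everywhere. Suppose that some $e_n$ is prime to $p$, and take the largest such $n$. In case (U), and in case (T) with $\delta<0$, the point $x_n$ occurs only once in the list $x_1,x_1',\dots,x_n,x_n'$. In case (T) with $\delta>0$ the same is true of $x_n'$. The coefficient of that point is congruent to $\pm e_n$ modulo $p$, a contradiction.

Thus the $W_n$ are independent modulo $p$th powers in $K'(\alpha)$, and $(\phi,\alpha)$ is surjective over $K'(\alpha)$ by Proposition \ref{prop:criterion}. Distinct polynomials $Q$ give distinct points $\alpha$ of degree $\nu$ over $K'$. By Northcott's theorem, only finitely many of these are pre-periodic.
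\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} R. L. Benedetto and A. Dietrich, \emph{Arboreal Galois groups for quadratic rational functions with colliding critical points}, arXiv:2307.16284.

\bibitem{BGHKST} R. L. Benedetto, D. Ghioca, B. Hutz, P. Kurlberg, T. Scanlon and T. J. Tucker, \emph{Periods of rational maps modulo primes}, Math. Ann. 355 (2013), 637--660.

\bibitem{BGJT} R. L. Benedetto, D. Ghioca, J. Juul and T. J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.

\bibitem{BT} A. Bridy and T. J. Tucker, \emph{Finite index theorems for iterated Galois groups of cubic polynomials}, arXiv:1710.02257.

\bibitem{BHL} M. R. Bush, W. Hindes and N. R. Looper, \emph{Galois groups of iterates of some unicritical polynomials}, arXiv:1608.03328.

\bibitem{DK} P. Dittmann and B. Kadets, \emph{Odoni's conjecture on arboreal Galois representations is false}, Proc. Amer. Math. Soc. 150 (2022), 3335--3343.

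\bibitem{ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{GJ} V. Goksel and R. Jones, \emph{On the arithmetic of bicritical rational functions}, arXiv:2601.20122.

\bibitem{gotshall} D. Gotshall, \emph{Hilbertian fields and profinite iterated monodromy groups over transcendental elements with specializations of infinite index}, arXiv:2610.40017.

\bibitem{HT} M. Han and T. J. Tucker, \emph{Finite index theorems for iterated Galois groups of preperiodic points for unicritical polynomials}, arXiv:2508.00266.

\bibitem{HJLMS} L. Henderson, J. Juul, B. Lattin, E. Mercado and M. Schaefer, \emph{Examples of quadratic polynomials over $\Q$ with surjective arboreal Galois representations}, arXiv:2603.25899.

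\bibitem{survey} R. Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, arXiv:1402.6018.

\bibitem{JM} R. Jones and M. Manes, \emph{Galois theory of quadratic rational functions}, Comment. Math. Helv. 89 (2014), 173--213.

\bibitem{JKL} J. Juul, H. Krieger, N. Looper, M. Manes, B. Thompson and L. Walton, \emph{Arboreal representations for rational maps with few critical points}, arXiv:1804.06053.

\bibitem{milnor} J. Milnor, \emph{On rational maps with two critical points}, Experiment. Math. 9 (2000), 481--522.

\bibitem{neukirch} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{odoni} R. W. K. Odoni, \emph{Realising wreath products of cyclic groups as Galois groups}, Mathematika 35 (1988), 101--113.

\bibitem{pink} R. Pink, \emph{Profinite iterated monodromy groups arising from quadratic morphisms with infinite postcritical orbits}, arXiv:1309.5804.

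\bibitem{rosen} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.

\bibitem{silverman} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. 71 (1993), 793--829.

\bibitem{stoll} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. (Basel) 59 (1992), 239--244.

\bibitem{stoll2} M. Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?}, arXiv:2611.14014.

\end{thebibliography}

\end{document}
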